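# A short proof of Heckenberger's theorem on Nichols algebras of Cartan type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heckenberger proved that a Nichols algebra of Cartan type has finitely many PBW generators exactly when its Cartan matrix is of finite type, and in that case he determined their degrees and heights. We give a short proof, with no restriction on the braiding. Its main step is an explicit map between two subalgebras of quantum shuffle algebras, checked using the Leibniz rule and one commutator of words. No smash product, Drinfeld double, Hopf pairing or Weyl groupoid is needed.

## 1. The theorem and its known proofs

### Statement

Let $k$ be a field, let $\mathbb N=\{0,1,2,\dots\}$, and let $\alpha_1,\dots,\alpha_n$ be the standard basis of $\mathbb Z^n$. Given a bicharacter $\chi:\mathbb Z^n\times\mathbb Z^n\to k^\times$, put
$$q_{ij}=\chi(\alpha_i,\alpha_j),\qquad Q(\alpha)=\chi(\alpha,\alpha).$$
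Let $B=B(\chi)$ be the Nichols algebra of the braiding $x_i\otimes x_j\mapsto q_{ij}\,x_j\otimes x_i$, graded by $|x_i|=\alpha_i$. For $q\in k^\times$ put
$$(r)_q=1+q+\dots+q^{r-1},\qquad N(q)=\inf\{r\ge1:(r)_q=0\}\in\{2,3,\dots,\infty\}.$$

The roots of $B$ are defined through Kharchenko's theorem [Kh, Definition 7 and Theorem 2]. It gives a totally ordered family of homogeneous *PBW generators* $y_\nu$, with degrees $\beta_\nu\in\mathbb N^n\setminus\{0\}$ and *heights* $h_\nu\le\infty$. The ordered monomials in which each $y_\nu$ has exponent less than $h_\nu$ form a basis of $B$, and
$$h_\nu\ge N(Q(\beta_\nu)).\tag{1}$$
Fix any family with these properties. Let $\Delta^+$ be the collection of the $\beta_\nu$, counted with multiplicity, and put $\Delta=\Delta^+\cup-\Delta^+$.

The bicharacter $\chi$ is of *Cartan type* if
$$q_{ij}q_{ji}=q_{ii}^{a_{ij}}\qquad\text{for all }i,j,$$
where $a_{ii}=2$ and the $a_{ij}$, $i\ne j$, are nonpositive integers, chosen as large as possible. Put $C=(a_{ij})$. Let $W\subset GL(\mathbb Z^n)$ be generated by the involutions $s_i:\alpha_j\mapsto\alpha_j-a_{ij}\alpha_i$, and let $\Delta_C=W\{\alpha_1,\dots,\alpha_n\}$.

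The matrix $C$ is of *finite type* if there is a Euclidean inner product on $\mathbb R^n$ with
$$a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i).\tag{2}$$
In that case $\Delta_C$ is the root system of the semisimple Lie algebra associated with $C$; see [Ka, Chapters 4–5].

**Theorem** (Heckenberger [H1, Theorem 1]). *Let $\chi$ be of Cartan type, with Cartan matrix $C$.*

*(i) If $C$ is not of finite type, then $\Delta$ is infinite.*

*(ii) If $C$ is of finite type, then $\Delta=\Delta_C$, and all multiplicities are one. The generator of degree $\beta$ has height $N(Q(\beta))$. Within each connected component, this height depends only on the length of $\beta$.*

The theorem is stated in [H1] in characteristic zero. Our proof does not use that assumption.

### Previous proofs

Rosso [Ro] and Andruskiewitsch–Schneider [AS] proved finiteness criteria of this kind under additional hypotheses on the $q_{ij}$. Heckenberger removed these hypotheses by introducing reflections of Nichols algebras. The proofs of the full theorem known to me all depend on his reflection theorem, which carries most of the difficulty. There are three established routes to it.

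1. **Smash products.** In [H1] a skew derivation is adjoined to $B$, and a subalgebra of the resulting smash product is identified with another Nichols algebra. This uses generators for the kernel of the derivation, a vanishing criterion for iterated commutators, a formula for their coproducts, and the nonvanishing of a pairing between them. Andruskiewitsch–Angiono [AA] supply further details, and [AHS] extends the method to semisimple Yetter–Drinfeld modules.
2. **Drinfeld doubles.** Reflections are realized in [H2] as Lusztig isomorphisms between doubles.
3. **Equivalences of categories.** Heckenberger–Schneider [HS1, HS2] obtain reflections from a braided monoidal equivalence between categories of Yetter–Drinfeld modules. See [Len, Li] for recent categorical treatments.

The first route is the most elementary. After it, [H1] handles nonsymmetrizable $C$ by a case analysis of cyclic Dynkin diagrams. That analysis can be replaced by a later general result on finite Cartan graphs [HV].

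### What is new

The new contribution is a direct proof of the symmetry on which the theorem rests. In the shuffle algebra, let $K$ be the subalgebra generated by the words
$$i^mj\qquad(j\ne i,\ 0\le m\le-a_{ij}).$$
We show that $i^mj\mapsto i^{-a_{ij}-m}j$ extends, up to nonzero scalars, to an anti-isomorphism onto the corresponding subalgebra for a second bicharacter.

The map is given on all of $K$ by the single formula (8), so there are no relations to check. It is defined on words and takes values in words, so there is no larger algebra to construct and no algebra to recognize as a Nichols algebra. The one commutator (4) takes the place of the four auxiliary results listed under route 1. We then read off the roots and their heights together from the logarithm of the Hilbert series.

From the theory of Nichols algebras we use only the definition, and Kharchenko's theorem, which is needed to state the result.

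Several ingredients are borrowed. For generic quantum groups, $K$ and its symmetry go back to Lusztig [Lu, §38.1]. Our operators $d_j$ are, up to conventions, restrictions of the operators $Y_j$ of [H1]. Expansion in words by iterated derivations is the device by which Leclerc [Lec, §2] recovers the shuffle embedding of $U_q(\mathfrak n)$. Hilbert series are used to compare roots in [H1, AA]. The averaging and descent arguments at the end are classical.

## 2. Words

Let $S=S(\chi)$ be the vector space whose basis consists of the words $[j_1\dots j_r]$ in the letters $1,\dots,n$. Such a word has degree $\alpha_{j_1}+\dots+\alpha_{j_r}$. Write $1$ for the empty word and $\varepsilon(a)$ for its coefficient in $a\in S$. Inside brackets, $i^m$ denotes the letter $i$ repeated $m$ times.

The *quantum shuffle product* $[u][v]$ is the weighted sum of all shuffles of $u$ and $v$. The weight has a factor $q_{jl}$ whenever a letter $l$ of $v$ is placed before a letter $j$ of $u$. For example,
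$$[j][l]=[jl]+q_{jl}[lj].$$
This makes $S$ an associative graded algebra.

The product $[j_1]\cdots[j_r]$ is the braided symmetrizer applied to $x_{j_1}\otimes\dots\otimes x_{j_r}$. Since $B$ is the tensor algebra modulo the kernels of the symmetrizers, **$B$ is the subalgebra of $S$ generated by the letters** [Ro]. (The symmetrizers in [H1] use the inverse braiding. They differ from these by an invertible left factor and have the same kernels.)

Let $L_j$ delete the first letter of a word if that letter is $j$, and send all other words to zero. Define $R_j$ in the same way using the last letter. The first or last letter of a shuffle comes from one of its two factors. Hence, for homogeneous $a,b$,
$$\begin{aligned}
L_j(ab)&=L_j(a)\,b+\chi(|a|,\alpha_j)\,a\,L_j(b),\\
R_j(ab)&=a\,R_j(b)+\chi(\alpha_j,|b|)\,R_j(a)\,b.
\end{aligned}\tag{3}$$

For a graded subspace $A\subset S$, write $H_A=\sum_\alpha(\dim A_\alpha)\,t^\alpha$. For $h\le\infty$, write $P_h(z)=\sum_{0\le r<h}z^r$.

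## 3. The symmetry

Let $\chi$ be of Cartan type. Fix $i$ and put
$$x=[i],\qquad q=q_{ii},\qquad s=s_i,\qquad m_j=-a_{ij}\quad(j\ne i).$$

If $s\alpha=\alpha-r\alpha_i$, the Cartan condition gives $\chi(\alpha,\alpha_i)\chi(\alpha_i,\alpha)=q^r$. Therefore $Q(s\alpha)=Q(\alpha)\,q^{-r^2}q^{r^2}=Q(\alpha)$. Thus $Q$ is $W$-invariant, and the bicharacter
$$\chi'(\alpha,\beta)=\chi(s\beta,s\alpha)$$
has the same function $Q$ as $\chi$. Since $Q$ determines all $q_{jj}$ and $q_{jl}q_{lj}$, the bicharacter $\chi'$ is of Cartan type with the same matrix $C$. Also $\chi''=\chi$.

Let $K\subset S(\chi)$ and $K'\subset S(\chi')$ be the unital subalgebras generated by the words
$$[i^mj],\qquad j\ne i,\quad 0\le m\le m_j.$$
Define linear operators on $S(\chi)$ by
$$d_i(a)=ax-\chi(\alpha_i,|a|)^{-1}xa,\qquad\qquad d_j=R_i^{m_j}R_j\quad(j\ne i).$$
So $d_i$ is a commutator, and $d_j$ deletes the suffix $i^{m_j}j$. For every $l$, including $l=i$, the operator $d_l$ has degree $-s\alpha_l$ and kills $1$.

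**Action on the generators.** For $j\ne i$, inserting one letter $i$ in every possible position gives
$$\begin{aligned}
[i^mj]\,x&=q_{ji}(m+1)_q\,[i^{m+1}j]+[i^mji],\\
x\,[i^mj]&=(m+1)_q\,[i^{m+1}j]+q^mq_{ij}\,[i^mji].
\end{aligned}$$
Hence
$$d_i[i^mj]=\lambda_{j,m}\,[i^{m+1}j],\qquad \lambda_{j,m}=(m+1)_q\,\bigl(q_{ji}-q^{-m}q_{ij}^{-1}\bigr).\tag{4}$$

*The least $m\ge0$ with $\lambda_{j,m}=0$ is $m_j$.* Indeed, the second factor first vanishes at $m_j$, by the maximality of $a_{ij}$. If the first factor vanished at some $m<m_j$, then $q^{m+1}=1$, and $a_{ij}$ could be increased by $m+1$.

The other operators act on the generators of $K$ by
$$d_l[i^mj]=\delta_{lj}\,\delta_{m,m_j}\,1\qquad(l\ne i).\tag{5}$$

**Lemma 1.** *Each $d_l$ preserves $K$. For homogeneous $a,b\in K$,*
$$d_l(ab)=a\,d_l(b)+\chi(s\alpha_l,|b|)\,d_l(a)\,b.\tag{6}$$
*Moreover,*
$$H_B=H_K\cdot P_{N(q)}(t^{\alpha_i}).\tag{7}$$

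*Proof.* For $l=i$, expand the right side of (6). The two terms in $axb$ cancel, leaving $d_i(ab)$.

The operator $R_i$ kills the generators of $K$, so it kills $K$ by (3). Thus, for all $c\in S$,
$$R_i(ac)=a\,R_i(c),\qquad R_i(cb)=\chi(\alpha_i,|b|)\,R_i(c)\,b.$$
For $l\ne i$, applying $R_i^{m_l}$ to the formula (3) for $R_l(ab)$ now gives (6). By (4) and (5), each $d_l$ sends the generators into $K$. Hence it preserves $K$.

By (4), each generator $[i^mj]$ is a multiple of $d_i^m[j]$, so $K\subset B$. Since $d_iK\subset K$, we have $xK\subset Kx+K$. The space $\sum_rKx^r$ therefore contains $1$ and is stable under left multiplication by every letter. So it equals $B$. As $x^r=(1)_q\cdots(r)_q\,[i^r]$, we get
$$B=\sum_{0\le r<N(q)}K\,[i^r].$$
If $\sum_{r\le p}a_r[i^r]=0$ with $a_r\in K$, applying $R_i^p$ gives $a_p=0$. So these words $[i^r]$ form a basis of $B$ as a left $K$-module. This proves (7). ∎

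**Proposition 2.** *The formula*
$$\Phi(a)=\sum_{r\ge0}\ \sum_{j_1,\dots,j_r}\varepsilon(d_{j_r}\cdots d_{j_1}a)\,[j_1\dots j_r]\ \in S(\chi')\tag{8}$$
*defines an algebra anti-isomorphism $K\to K'$ that maps $K_\alpha$ onto $K'_{s\alpha}$.*

*Proof.* If $a\in K_\alpha$, only words of degree $s\alpha$ can contribute to (8). So the sum is finite, and $\Phi(a)$ has degree $s\alpha$. By construction,
$$\Phi(1)=1,\qquad\varepsilon\Phi=\varepsilon,\qquad L_l\Phi=\Phi d_l.$$

For homogeneous $a,b\in K$, put $D(a,b)=\Phi(ab)-\Phi(b)\Phi(a)$. Then $\varepsilon D(a,b)=0$. Since $\chi'(s|b|,\alpha_l)=\chi(s\alpha_l,|b|)$, formula (6) and the first rule of (3) in $S(\chi')$ give
$$L_lD(a,b)=D(a,d_lb)+\chi(s\alpha_l,|b|)\,D(d_la,b).$$
By induction on the length of a word, its coefficient vanishes in every $D(a,b)$. Thus $\Phi$ is an anti-homomorphism.

By (4) and (5), exactly one sequence of operators takes a generator $[i^mj]$ to a nonzero constant: apply $d_i$ exactly $m_j-m$ times, and then $d_j$. Therefore
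$$\Phi[i^mj]=\Bigl(\prod_{m\le r<m_j}\lambda_{j,r}\Bigr)\,[i^{m_j-m}j],$$
and the scalar is nonzero. These elements generate $K'$, so $\Phi(K)=K'$. In particular, $\dim K_\alpha\ge\dim K'_{s\alpha}$ for all $\alpha$. The same argument for $\chi'$ gives the reverse inequality, so $\Phi$ is bijective. ∎

## 4. Proof of the theorem

We split the Hilbert series into one factor for each ray. In the ring of power series over $\mathbb Q$, write
$$\log H_B=\sum_\alpha c_\chi(\alpha)\,t^\alpha,$$
with $c_\chi(\alpha)=0$ outside $\mathbb N^n\setminus\{0\}$. Call $\beta\in\mathbb Z^n$ *primitive* if its coordinates have greatest common divisor $1$. For primitive $\beta$ put
$$F_\chi^\beta(z)=\exp\sum_{r\ge1}\bigl(c_\chi(r\beta)+c_\chi(-r\beta)\bigr)z^r.$$
Then $F_\chi^{-\beta}=F_\chi^\beta$, and $F_\chi^\beta=1$ unless $\beta\in\pm\mathbb N^n$.

The PBW basis gives $H_B=\prod_\nu P_{h_\nu}(t^{\beta_\nu})$. The logarithm of the $\nu$-th factor involves only multiples of $\beta_\nu$. So for primitive $\beta\in\mathbb N^n$,
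$$F_\chi^\beta(z)=\prod_{r\ge1}\ \prod_{\nu:\,\beta_\nu=r\beta}P_{h_\nu}(z^r).\tag{9}$$
Each factor has constant term $1$, has nonnegative coefficients, and is different from $1$. Hence a product of such factors equals $1$ only if it is empty.

**Corollary 3.** *With $i,s,\chi'$ as in Section 3, and for every primitive $\beta$,*
$$F_\chi^{\alpha_i}=P_{N(q_{ii})},\qquad F_{\chi'}^{s\beta}=F_\chi^\beta.$$

*Proof.* By (7), $\log H_B=\log H_K+\log P_{N(q_{ii})}(t^{\alpha_i})$. Every generator of $K$ contains a letter other than $i$, so $\log H_K$ has no terms with exponent in $\mathbb Z\alpha_i$. This proves the first formula for both $\chi$ and $\chi'$, and hence the second for $\beta=\pm\alpha_i$.

By Proposition 2, the substitution $t^\alpha\mapsto t^{s\alpha}$ takes $H_K$ to $H_{K'}$. It therefore takes each $(H_K-1)^r$ to $(H_{K'}-1)^r$, and $\log H_K$ to $\log H_{K'}$. So $c_{\chi'}(s\alpha)=c_\chi(\alpha)$ for all $\alpha\notin\mathbb Z\alpha_i$, which gives the remaining cases. ∎

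Since $\chi'$ has the same $Q$ and $C$ as $\chi$, the corollary can be iterated. For each $w\in W$ we obtain a bicharacter $\chi_w$, with the same $Q$, such that $F_{\chi_w}^{w\beta}=F_\chi^\beta$ for all primitive $\beta$. This has two consequences.

- **(a)** If $\beta\in\Delta_C$, then $F_\chi^\beta=P_{N(Q(\beta))}$. Indeed, $w\beta=\alpha_i$ for some $w$ and $i$, so $\beta$ is primitive and $Q(\beta)=q_{ii}$.
- **(b)** If $\beta$ is primitive and $F_\chi^\beta\ne1$, then $W\beta\subset\pm\mathbb N^n$.

**Step 1: the roots in $\Delta_C$.** We have $\Delta_C=-\Delta_C$, and $\Delta_C\subset\pm\mathbb N^n$ by (a) and (b). Let $\beta\in\Delta_C\cap\mathbb N^n$, and put $N=N(Q(\beta))$. By (a), the product (9) equals $P_N(z)$.

The coefficient of $z$ shows that there is exactly one generator of degree $\beta$. Its height is at least $N$ by (1). The height cannot exceed $N$, since $z^N$ would then occur in the product. Cancelling its factor $P_N(z)$ shows that there are no other generators on the ray through $\beta$.

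Thus, for any $C$, we have $\Delta_C\subset\Delta$. Each ray through a positive $\beta\in\Delta_C$ carries exactly one generator, of degree $\beta$ and height $N(Q(\beta))$.

**Step 2: proof of (i).** Suppose $\Delta$ is finite. Then $W$ permutes the finite spanning set $\Delta_C$, so $W$ is finite. Averaging gives a $W$-invariant inner product on $\mathbb R^n$. For this inner product,
$$(\alpha_i,\alpha_j)=(s_i\alpha_i,s_i\alpha_j)=-(\alpha_i,\alpha_j)+a_{ij}(\alpha_i,\alpha_i).$$
This is (2), so $C$ is of finite type.

**Step 3: proof of (ii).** Assume (2). Let $\beta\in\mathbb N^n$ be a primitive vector whose ray carries a PBW generator. We show that $\beta\in\Delta_C$.

By (9) and (b), $W\beta\subset\pm\mathbb N^n$. Choose $\gamma\in W\beta\cap\mathbb N^n$ with least coordinate sum. Since $(\gamma,\gamma)>0$, there is an $i$ with $(\gamma,\alpha_i)>0$. Then $s_i\gamma$ has smaller coordinate sum, so it lies in $-\mathbb N^n$. But $s_i$ changes only the $i$-th coordinate. Hence $\gamma$ is a multiple of $\alpha_i$, and since it is primitive, $\gamma=\alpha_i$. So $\beta\in\Delta_C$.

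Step 1 now gives $\Delta=\Delta_C$, with multiplicities one and heights $N(Q(\beta))$. Finally, roots of equal length in an irreducible root system are $W$-conjugate [Hu, §10.4, Lemma C], and $Q$ is $W$-invariant. So within a component the height depends only on the length. ∎

## 5. Remark: arbitrary diagonal braidings

The same argument gives Heckenberger's reflection formula for roots beyond Cartan type. This is not needed above.

Let $\chi$ be any bicharacter and fix $i$. Assume that for each $j\ne i$ some $\lambda_{j,m}$ in (4) vanishes, and let $m_j$ be the least such $m$. Put $s\alpha_i=-\alpha_i$ and $s\alpha_j=\alpha_j+m_j\alpha_i$, and define $\chi'$ as before. Then $q'_{ii}=q$. The proofs of Lemma 1, Proposition 2 and Corollary 3 apply unchanged, provided $\chi'$ has the same numbers $m_j$.

To check this, put $p=q_{ij}q_{ji}$. The corresponding number for $\chi'$ is $p'=q^{-2m_j}p^{-1}$.

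- If $q^{m_j}p=1$, then $p'=p$, so $m'_j=m_j$.
- Otherwise $m_j+1=N(q)$, and $q^mp\ne1$ for $0\le m<N(q)$. Then neither $p$ nor $p'$ is a power of $q$, and $m'_j=N(q)-1=m_j$.

Reversal of words is an anti-isomorphism between the shuffle algebras of a bicharacter and its transpose. So $B(\chi')$ has the same Hilbert series as the Nichols algebra of the usual reflected bicharacter $s^*\chi=\chi(s\,\cdot,s\,\cdot)$.

In characteristic zero, PBW generators can be normalized so that equality holds in (1) [AA, §2]. Then (9) determines the number of generators of degree $r\beta$, by induction on $r$. Since $(s^*\chi)(s\alpha,s\alpha)=\chi(\alpha,\alpha)$, Corollary 3 gives
$$\Delta(s^*\chi)=s\,\Delta(\chi)$$
with multiplicities. This is the root formula of [H1, Proposition 1].
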